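# The distance-$t$ chromatic index is below $\frac32\Delta^t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $t\ge2$, we show that a multigraph of sufficiently large maximum degree $\Delta$ has distance-$t$ chromatic index at most $(\frac32-\varepsilon_t)\Delta^t$, where $\varepsilon_t>0$. For $t\ge3$ the best previous bound was $1.941\Delta^t$, and even the corresponding clique number was only known to be at most $\frac32\Delta^t$. The proof uses a general colouring criterion in terms of near-cliques.

## 1. Introduction

Multigraphs are finite and loopless. Two distinct edges of $G$ *conflict* if their distance in the line graph $L(G)$ is at most $t$. The *distance-$t$ chromatic index* is $\chi'_t(G)=\chi(L(G)^t)$.

For graphs of large maximum degree $\Delta$, the following was known.

- Kaiser and Kang [8] proved $\chi'_t(G)\le1.99992\Delta^t$ for every $t\ge2$.
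- Cambie, Cames van Batenburg, de Joannis de Verclos and Kang [2] proved $\omega(L(G)^t)\le\frac32\Delta^t$. Using a theorem of Hurley, de Joannis de Verclos and Kang [7], they deduced $\chi'_t(G)<1.941\Delta^t$. To my knowledge, both remain the best bounds for every $t\ge3$.
- For $t=2$, a long sequence of improvements has led to Wang's bound $1.3332\Delta^2$ [12].
- There are examples requiring $(1-o(1))\Delta^t$ colours for every $t$ [3], and $(\frac{253}{225}-o(1))\Delta^3$ colours for $t=3$ [9].

**Theorem 1.** *The following hold for multigraphs $G$ of maximum degree at most $\Delta$.*

*(a) For every $\varepsilon>0$ there is $\Delta_0$ such that $\chi'_t(G)\le(\frac32+\varepsilon)\Delta^t$ for all $t\ge1$ and $\Delta\ge\Delta_0$.*

*(b) For every $t\ge2$ there are $\varepsilon_t>0$ and $\Delta_t$ such that $\chi'_t(G)\le(\frac32-\varepsilon_t)\Delta^t$ for all $\Delta\ge\Delta_t$.*

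The constant in (a) is sharp at $t=1$, as a triangle with edge multiplicities $\Delta/2$ shows. For every $t\ge3$ and large $\Delta$, part (b) also improves the clique bound of [2]. It therefore improves the upper bound in the problem of Erdős and Nešetřil on the size of a graph whose line graph has diameter at most $t$. Our $\varepsilon_t$ is not explicit, and we do not improve Wang's bound for simple graphs with $t=2$.

For a vertex set $Q$ in a graph, let $\bar e(Q)$ be the number of ordered pairs of distinct non-adjacent vertices of $Q$. Our colouring tool is the following.

**Theorem 2.** *For all $\varepsilon,\eta>0$, the following holds for sufficiently large $d$. Let $H$ be a graph of maximum degree at most $d$, and let $K>d/2$. Suppose that*
$$\sum_{v\in Q}\frac1{2K-\deg v}\le1\qquad\text{whenever } |Q|\le d\text{ and }\bar e(Q)\le\eta d^2 .$$
*Then $\chi(H)\le K+\varepsilon d$.*

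**Sources of ideas.** Inequality (3) below is a hard-core version of Molloy and Reed's argument for the fractional form of Reed's conjecture [10, Chapter 21]. Our use of the hard-core model with the lopsided local lemma follows [1, 4]. Lemma 4 refines the counting of edges far from a vertex in [2, 11].

## 2. Proof of Theorem 2

We may assume $\varepsilon,\eta<1$ and, by greedy colouring, $K\le d$. Put
$$\theta=\frac{\varepsilon^2}{8},\quad \alpha=\frac{\varepsilon\theta}{10},\quad \gamma=\frac{\alpha^2\eta}{3},\quad \zeta=\frac{\varepsilon\theta^2}{40},\quad \Lambda=\frac{18}{\gamma\theta\zeta},\quad k=\lceil\sqrt d\,\rceil .$$
Note that $\Lambda\ge40/\varepsilon$. Implicit constants in this section depend only on $\varepsilon$ and $\eta$.

### Test sets

For each vertex $z$, apply the weak regularity lemma of Frieze and Kannan [6] to the complement of $H[N(z)]$. It gives a partition of $N(z)$ into $O(1)$ parts $V_i$, and numbers $p_{ij}\ge0$, such that
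$$\Bigl|\bar e(W)-\sum_{i,j}p_{ij}|W\cap V_i||W\cap V_j|\Bigr|\le\gamma d^2\qquad\text{for all }W\subseteq N(z).$$
Call every union of these parts a *test set at $z$*.

Suppose $W\subseteq N(z)$ and $\bar e(W)\le\gamma d^2$. Let $T$ be the union of the parts with $|W\cap V_i|\ge\alpha|V_i|$. Then
$$|W\setminus T|\le\alpha d,\qquad \bar e(T)\le\gamma d^2+2\alpha^{-2}\gamma d^2\le\eta d^2. \tag{1}$$

### The procedure

We perform $s=\lceil(2K+\varepsilon d)/(2k)\rceil\le2d/k$ rounds, each using $k$ new colours. After $i$ rounds, put
$$g_i(v)=2K+\varepsilon d-2ik-\#\{\text{uncoloured neighbours of }v\}.$$
Thus $g_0\ge\varepsilon d$, $g_i\le3d$ and $g_s\le0$.

Initially every vertex is *active*, and a vertex ceases to be active when it is coloured. If an active vertex has $g_i(v)<\theta d$ after round $i$, it becomes *frozen* and takes no part in later rounds. Define
$$w_i(v)=\begin{cases}1/g_i(v)&\text{if $v$ is active},\\ 1/(\theta d)&\text{if $v$ is frozen},\\ 0&\text{if $v$ is coloured}.\end{cases}$$
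We will show that each round can be performed so that
$$w_{i+1}(T)\le w_i(T)+\frac{\varepsilon k}{20d}\qquad\text{for every test set }T. \tag{2}$$

This suffices. The weight of a test set increases by at most $\varepsilon/10$ in total, so $w_s(N(z))\le2/\varepsilon$ for every $z$. Hence each vertex has at most $2\theta d/\varepsilon=\varepsilon d/4$ frozen neighbours. No active vertices remain, and we colour the frozen ones greedily with new colours. Altogether we use at most $sk+\varepsilon d/4+1\le K+\varepsilon d$ colours.

### One independent set

Suppose that $i$ rounds satisfying (2) have been performed, and write $g=g_i$. Give each active vertex the weight $\lambda_v=\Lambda/g(v)$. Choose an independent set $I$ of active vertices with probability proportional to $\prod_{v\in I}\lambda_v$. We claim that every active $v$ satisfies
$$\mathbb E\bigl[\,g(v)\mathbf 1_{v\in I}+|I\cap N(v)|\ \bigm|\ I\setminus N[v]\,\bigr]\ge2-\zeta. \tag{3}$$

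Let $W$ be the set of active neighbours of $v$ that have no neighbour in $I\setminus N[v]$. Let $Z$ be the total weight of the independent subsets of $W$. The set $I\cap N[v]$ is either $\{v\}$ or one of these subsets. So the left side of (3) is at least
$$\frac{\Lambda+\lambda(W)+2(Z-1-\lambda(W))}{\lambda_v+Z}=2-\frac{2+2\lambda_v+\lambda(W)-\Lambda}{\lambda_v+Z}. \tag{4}$$
Here $\lambda_v\le1$, since $d$ is large.

If $\bar e(W)\le\gamma d^2$, take $T$ as in (1). Since $g_0(u)\ge(1+\varepsilon/2)(2K-\deg u)$, the hypothesis gives $w_0(T)\le1-\varepsilon/3$. Therefore
$$w_i(W)\le1-\frac\varepsilon3+\frac\varepsilon{10}+\frac\alpha\theta\le1-\frac\varepsilon{10}.$$
Thus $\lambda(W)\le\Lambda-4$, and (4) is at least $2$.

Otherwise, the independent pairs in $W$ give $Z\ge\frac12\gamma d^2\bigl(\frac{\Lambda}{3d}\bigr)^2$. The last numerator in (4) is at most $\lambda(W)\le\Lambda/\theta$. So (4) is at least $2-18/(\gamma\theta\Lambda)=2-\zeta$. This proves (3).

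### One round

Take independent copies $I_1,\dots,I_k$ of $I$, with union $C$. Give each vertex of $C$ the new colour corresponding to the first $I_\ell$ that contains it. Let $\mathcal B_z$ be the event that (2) fails for some test set at $z$. This event is determined by the sets $I_\ell\cap X$, where $X$ is the ball of radius $2$ about $z$.

Fix $z$ and condition on all the sets $I_\ell\setminus X$. The $I_\ell$ remain independent. Given the states of all other vertices, a vertex belongs to $I_\ell$ with probability at most $p=\Lambda/(\theta d)$. Hence $I_\ell\cap X$ is stochastically dominated by a set containing each vertex independently with probability $p$.

Fix a test set $T$ at $z$, and let $T'$ be its set of active vertices. For $u\in X$ put
$$\psi(u)=\sum_{v\in T'}\frac{g(v)\mathbf 1_{u=v}+\mathbf 1_{u\in N(v)}}{g(v)^2}.$$
Then $\psi(u)=O(1/d)$ and $\psi(X)=O(1)$. Each of the following statements fails with conditional probability at most $\exp(-\Omega(k^{1/4}))$.

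1. *For every $v\in N[z]$, we have $|C\cap N(v)|\le2k\Lambda/\theta$.* This follows from domination and Chernoff's bound.

2. *We have $\sum_\ell\psi(I_\ell)\ge(2-\zeta)k\sum_{v\in T'}g(v)^{-2}-k^{3/4}/d$.* The variables $U_\ell=d\,\psi(I_\ell)$ are nonnegative, and $\mathbb EU_\ell^2=O(1)$ by domination. Hence $\mathbb Ee^{-yU_\ell}\le\exp(-y\,\mathbb EU_\ell+O(y^2))$ for $y\ge0$. Take $y=k^{-1/2}$, and apply (3) and Markov's inequality.

3. *We have $\sum_\ell\psi(I_\ell)-\psi(C)\le k^{3/4}/d$.* The left side is dominated by $\sum_u\psi(u)(m_u-1)_+$, where the $m_u$ are independent $\operatorname{Bin}(k,p)$ variables. For $0\le y\le1$,
$$\mathbb Ee^{y(m_u-1)_+}\le1+O(yk^2p^2)=1+O(y/d).$$
Take $y=\theta^2d\,\psi(u)/2\le1$ for each $u$. The product of these expectations is $O(1)$, so Markov's inequality applies.

Suppose all three statements hold. For $v\in T'$,
$$w_{i+1}(v)\le\frac{1-\mathbf 1_{v\in C}}{g(v)-2k+|C\cap N(v)|}.$$
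By statement 1, each denominator is $g(v)+O(k)$, and $|C\cap T|=O(k)$. Expanding to first order and then using statements 2 and 3 gives
$$w_{i+1}(T)-w_i(T)\le2k\sum_{v\in T'}g(v)^{-2}-\psi(C)+O\Bigl(\frac{k^2}{d^2}\Bigr)\le\frac{\zeta k}{\theta^2d}+o\Bigl(\frac kd\Bigr)\le\frac{\varepsilon k}{20d}.$$
Thus $\mathcal B_z$ has conditional probability at most $\exp(-\Omega(d^{1/8}))$.

The lopsided local lemma [5] says that bad events can all be avoided if $4qm\le1$ and each has probability at most $q$ conditional on avoiding any collection of the others outside a fixed exceptional family of size $m$. Our conditioning determines every $\mathcal B_{z'}$ with $\operatorname{dist}(z,z')>4$. So we may take $m=(d+1)^4$, and some outcome satisfies (2). ∎

## 3. Near-cliques in $L(G)^t$

Let $G$ have maximum degree at most $\Delta$. For an edge $e$ and a set $Q$ of edges, the quantities $\deg e$ and $\bar e(Q)$ refer to $L(G)^t$. Note that $\deg e\le2\Delta^t$. Put
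$$\Sigma(Q)=\sum_{e\in Q}\frac1{3\Delta^t-\deg e}.$$

**Proposition 3.** *If $0<\eta\le1/100$ and $\bar e(Q)\le\eta^3\Delta^{2t}$, then $\Sigma(Q)\le1+13\eta$.*

### Notation

For a function $\varphi$ on $V(G)$, write $\int\varphi=\Delta^{1-t}\sum_c\varphi(c)$. The *mass* of a vertex set $X$ is $\int\mathbf 1_X$.

Let $A$ be the adjacency matrix of $G$, with multiplicities. Let $S_a=\{c:A^{t-1}(a,c)>0\}$, and write its mass as $1-\delta_a$, so that $0\le\delta_a\le1$. Two edges $ab$ and $e'$ are equal or conflicting exactly when $e'$ meets $S_a\cup S_b$. This is because a shorter walk can be lengthened by going back and forth along $ab$.

Let $\ell_a(c)$ be the number of edges at $c$ whose other end is in $S_a$. Put
$$\xi_a(c)=\frac{A^t(a,c)-\ell_a(c)}{\Delta}=\frac1\Delta\sum_{z\in S_a}\bigl(A^{t-1}(a,z)-1\bigr)A(z,c).$$
Then $\xi_a\ge0$ and $\int\xi_a\le\delta_a$. For an edge $e=ab$, counting first the edges that meet $S_a$ gives
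$$\deg e\le\Delta|S_a|+\sum_{c\in S_b}\bigl(\Delta-\ell_a(c)\bigr)\le(2-\delta_b)\Delta^t-\sum_{c\in S_b}A^t(a,c).$$
Hence $h_a(e):=3-\Delta^{-t}\deg e+\delta_a-\delta_b$ satisfies
$$1+\delta_a+\Delta^{-t}\sum_{c\in S_b}A^t(a,c)\le h_a(e)\le4. \tag{5}$$

Let $Q_a$ be the set of edges of $Q$ at $a$, and define
$$n=\frac{|Q|}{\Delta^t},\qquad j_a=\frac{|Q_a|}{\Delta},\qquad r_a=\int_{S_a}j,\qquad Y_a=\frac1\Delta\sum_{e\in Q_a}\frac1{h_a(e)}.$$
Clearly $r_a\le1-\delta_a$ and $\int j=2n$. Symmetry of the relation $c\in S_a$ and convexity of $1/x$ give, respectively,
$$\int r=\int(1-\delta)j,\qquad 2\Sigma(Q)\le\int Y. \tag{6}$$

Call $a$ *good* if $j_a>0$ and at most $\eta^2|Q_a|\Delta^t$ pairs in $Q_a\times Q$ consist of distinct non-conflicting edges. Under the hypothesis of Proposition 3,
$$\int_{\text{not good}}j\le2\eta. \tag{7}$$

### The estimate at one vertex

**Lemma 4.** *Let $a$ be good, and write $j=j_a$, $r=r_a$ and $\delta=\delta_a$. There is $f\ge\max\{0,\,n-11\eta-r\}$ such that*
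$$f\le1,\qquad f\le1-\frac j2+\frac{3+j}4\,\delta, \tag{8}$$
*and*
$$Y_a\le\frac j{1+x},\qquad\text{where}\quad x=\delta+\frac{j(f-\delta)}{2-j}. \tag{9}$$

*Proof.* Write $B=Q_a$ and $B_c=\{ab\in B:c\in S_b\}$. Let $F$ consist of the edges $cc'\in Q$ that do not meet $S_a$ and satisfy $|B_c\cup B_{c'}|\ge(1-\eta)|B|$. At most $r\Delta^t$ edges of $Q$ meet $S_a$. Since $a$ is good,
$$|F|\ge(n-r-\eta)\Delta^t.$$

Put $\pi_c=|B_c|/|B|$ and $q_c=\deg_F(c)/\Delta$. We have $|B_c|\le A^t(a,c)$ and $\deg_F(c)\le\Delta-\ell_a(c)$. Consequently
$$\int\pi\le1,\qquad q_c\le1-j\pi_c+\xi_a(c),\qquad \pi_c+\pi_{c'}\ge1-\eta\quad(cc'\in F). \tag{10}$$
Summing the last inequality over $F$ gives $(1-\eta)|F|/\Delta^t\le\int\pi q\le1$. So $f=(1-9\eta)|F|/\Delta^t$ satisfies $n-11\eta-r\le f\le1$.

Next let $\phi(\pi)=(4\pi-j)/(4-2j)$. For $\pi,q\in[0,1]$ and $\xi\ge\max\{0,\,q-1+j\pi\}$, we claim that
$$\Bigl(1-\frac j2\Bigr)\pi+\frac{3+j}4\,\xi-\phi(\pi)q\ge0. \tag{11}$$
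With $\xi$ at its least value, the left side is affine in $q$ on each of $[0,1-j\pi]$ and $[1-j\pi,1]$. So three checks suffice.

- At $q=0$ it equals $(1-j/2)\pi$.
- At $q=1-j\pi$ it equals $j(2\pi-1)^2/(4-2j)$.
- At $q=1$ it equals $(1+\frac{j+j^2}4)\pi-\phi(\pi)$. This is nonnegative because $\phi(\pi)\le(1+\frac j{4-2j})\pi$ and $(1+j)(2-j)\ge2$.

Every $cc'\in F$ has $\phi(\pi_c)+\phi(\pi_{c'})\ge1-2\eta$, so $f\le\int\phi(\pi)q$. Integrating (11) now proves (8).

For (9), put $y_e=1/h_a(e)\in[\frac14,1]$ for $e\in B$, and let $y=y(B)=\Delta Y_a$. By (5) and Cauchy–Schwarz,
$$y=\sum_{e\in B}y_e^2h_a(e)\ge(1+\delta)\frac{y^2}{j\Delta}+\Delta^{-t}\sum_cy(B_c)^2. \tag{12}$$
By (10), we can delete at most $\Delta\xi_a(c)$ edges of $F$ at each $c$ to obtain $F'$ with $\deg_{F'}(c)\le\Delta-|B_c|$ for all $c$. Then $|F'|\ge|F|-\delta\Delta^t$. For $cc'\in F'$ we have
$$y(B_c)+y(B_{c'})\ge(1-4\eta)y,\qquad \deg_{F'}(c)+\deg_{F'}(c')\le(1+\eta)(2-j)\Delta.$$
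By Cauchy–Schwarz again,
$$\sum_cy(B_c)^2\ge\sum_{cc'\in F'}\Bigl(\frac{y(B_c)^2}{\deg_{F'}(c)}+\frac{y(B_{c'})^2}{\deg_{F'}(c')}\Bigr)\ge\frac{(1-9\eta)|F'|\,y^2}{(2-j)\Delta}\ge\frac{(f-\delta)\Delta^t y^2}{(2-j)\Delta}.$$
Substituting this into (12) gives (9). ∎

**Lemma 5.** *Let $m\ge1$ and $j,r,\delta\in[0,1]$, with $r\le1-\delta$. Suppose that $f=m-r$ satisfies (8), and define $x$ as in (9). Then*
$$\frac j{1+x}\le\Phi:=\frac jm+\frac{2(m-1)}{m^2}\bigl(r-(1-\delta)j\bigr).$$
*If $m>1$, equality implies $\delta=0$, $r=j\in\{1,\,2(m-1)\}$ and $m\le\frac32$.*

*Proof.* The case $j=0$ follows from $r\ge m-1$, so let $j>0$. Put
$$u=f-j\delta,\qquad \tau=u-1+\frac j2,\qquad \sigma=j+u=1+\frac j2+\tau.$$
Then $u\ge m-1$, and direct calculation gives
$$x=\frac{ju}{2-j}+\frac{2-2j+j^2}{2-j}\,\delta\ge\frac{ju}{2-j}+(1-j)\delta, \tag{13}$$
$$\Phi=\frac jm+\frac{2(m-1)}{m^2}(m-j-u)=\frac{2j-\tau^2}{2\sigma}+2\sigma\Bigl(\frac1m-\frac{2+\tau}{2\sigma}\Bigr)^2. \tag{14}$$

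*Case $\tau\le0$.* By (13) it suffices to prove
$$\Phi-\frac{j}{1+ju/(2-j)}\ge0\qquad\text{for }m-1\le u\le1-\frac j2,$$
and equality in the lemma requires $\delta=0$. For fixed $j$ and $m$, this difference is strictly concave in $u$. Its values at the two endpoints are
$$\frac{4(m-1)(1-j)^2}{m^2\bigl(2-j+j(m-1)\bigr)}\qquad\text{and}\qquad(2+j)\Bigl(\frac1m-\frac2{2+j}\Bigr)^2.$$
This proves the inequality, and the equality conditions follow.

*Case $\tau>0$.* By (8), $\tau\le j/2$ and $\tau\le\frac34(1-j)\delta$. Then (13) gives $x\ge j/2+\kappa\tau$, where $\kappa=\frac43+\frac j2<2$. Also, (14) gives $\Phi\ge j(1-\tau/4)/\sigma$. Finally,
$$\Bigl(1-\frac\tau4\Bigr)\Bigl(1+\frac j2+\kappa\tau\Bigr)-\sigma=\frac\tau4\Bigl(\frac13+\frac{3j}2-\kappa\tau\Bigr)>0,$$
so the inequality is strict. ∎

*Proof of Proposition 3.* Since $\Sigma(Q)\le n$, we may assume that $m:=n-11\eta\ge1$. Let $\Phi_a$ be the value of $\Phi$ at $(m,j_a,r_a,\delta_a)$.

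For good $a$, we may lower $f$ to $m-r_a$ in Lemma 4, because (8) and (9) remain true. Lemma 5 then gives $Y_a\le\Phi_a$. For every other $a$ we have $\Phi_a\ge-j_a/2$, so $Y_a\le j_a\le\Phi_a+2j_a$. By (6) and (7),
$$2\Sigma(Q)\le\int\Phi+4\eta=\frac{2n}m+4\eta\le2+26\eta. \tag{15}$$
This proves the proposition. ∎

*Proof of Theorem 1(a).* Assume $\varepsilon<1$. Put $\eta=\varepsilon/100$, $d=2\Delta^t$ and $2K=3(1+13\eta)\Delta^t$. Then
$$2K-\deg e\ge(1+13\eta)(3\Delta^t-\deg e).$$
By Proposition 3, Theorem 2 applies to $L(G)^t$ with parameters $\varepsilon/4$ and $\eta^3/4$. It gives $\chi'_t(G)\le K+\varepsilon d/4\le(\frac32+\varepsilon)\Delta^t$. ∎

## 4. Going below $3/2$

**Proposition 6.** *For every $t\ge2$ there is $\beta\in(0,1)$ with the following property. If $G$ is $\Delta$-regular, $|Q|\le2\Delta^t$ and $\bar e(Q)\le\beta\Delta^{2t}$, then $\Sigma(Q)\le1-\beta$.*

*Proof of Theorem 1(b).* We may assume that $G$ is $\Delta$-regular: take two copies and join corresponding vertices by suitably many edges. Put $d=2\Delta^t$ and $2K=(3-\beta)\Delta^t$. Then $2K-\deg e\ge(1-\beta)(3\Delta^t-\deg e)$. Theorem 2, with parameters $\beta/8$ and $\beta/4$, gives $\chi'_t(G)\le(\frac32-\frac\beta4)\Delta^t$. ∎

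*Proof of Proposition 6.* Suppose the proposition fails for some $t\ge2$. By Proposition 3, there is a sequence of pairs $(G,Q)$ with $\bar e(Q)\le\eta^3\Delta^{2t}$, $\eta\to0$ and $\Sigma(Q)\to1$. Passing to a subsequence, assume $n\to n^*\in[1,2]$.

Norms and inner products are taken with respect to $\int$, and implicit constants depend only on $t$. Put $P=A/\Delta$. A *typical* vertex is a random end of a uniformly random edge of $Q$. Error terms $o(1)$ for random vertices or edges are meant in probability. By (7), a typical vertex is good with probability $1-o(1)$.

**Step 1: $\langle j,r\rangle\ge\|j\|_2^2-o(1)$.**

Suppose first that $n^*>1$. By (15), the slack in Lemma 5 has integral $o(1)$ over the good vertices. This slack is a continuous function on a compact set of parameters $(m,j,r,\delta)$. The equality conditions therefore give $n^*\le\frac32$ and, for typical $a$,
$$\delta_a=o(1),\qquad r_a=j_a+o(1),\qquad \operatorname{dist}\bigl(j_a,\{1,2(n^*-1)\}\bigr)=o(1). \tag{16}$$
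The claim follows in this case.

Now suppose that $n^*=1$. In Lemma 4 we have $x\ge jf/2$, so $Y_a\le j-j^2f/3$, with $f\ge1-r-o(1)$. Since both $\int Y$ and $\int j$ tend to $2$,
$$\int j^2(1-r)=o(1). \tag{17}$$
The claim follows because $j-r\le j(1-r)$.

**Step 2: $\langle j,(I-P)j\rangle=o(1)$.**

Since $r\le P^{t-1}j$, Step 1 gives $\langle j,(I-P^{t-1})j\rangle=o(1)$. Fix $\zeta>0$. As $t\ge2$, the projection of $j$ onto the eigenspaces of $P$ with eigenvalues in $[-1+\zeta,1-\zeta]$ has norm $o(1)$.

For every function $\varphi$, Cauchy–Schwarz gives
$$\langle j,\varphi\rangle^2=\Delta^{-2t}\Bigl(\sum_{ab\in Q}(\varphi(a)+\varphi(b))\Bigr)^2\le n\,\langle\varphi,(I+P)\varphi\rangle.$$
Taking $\varphi$ to be the projection of $j$ onto the eigenvalues below $-1+\zeta$, we get $\|\varphi\|_2^2\le2\zeta$. Letting $\zeta\to0$ proves the claim.

**Step 3: $j$ is almost constant on an almost closed set.**

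All but $o(\Delta^{2t})$ pairs $(e,e')\in Q^2$ are the first and last edges of a walk of length $t+1$. By Step 2, the squared increments of $j$, summed over all steps of all such walks, total $o(\Delta^{2t})$. Hence $j_a$ has variance $o(1)$ for typical $a$. Along a subsequence, $j_a=j^*+o(1)$ for a constant $j^*$.

Counting the same pairs gives
$$n^2-o(1)\le\langle j,r\rangle\le\|j\|_2^2=2nj^*+o(1),$$
so $j^*\ge\frac12$. Put $U=\{a:j_a\ge\frac14\}$. Then $U$ has mass $2n^*/j^*+o(1)$, and
$$\|j-j^*\mathbf 1_U\|_1=o(1),\qquad \|P\mathbf 1_U-\mathbf 1_U\|_1=2\langle\mathbf 1_U,(I-P)\mathbf 1_U\rangle=o(1). \tag{18}$$
In particular, a typical vertex $a$ is asymptotically uniform on $U$, and $S_a\setminus U$ has mass $o(1)$.

We claim that $n^*>1$ and $j^*=2(n^*-1)$. If $j^*<1$, this follows from (17) and (16). If $j^*=1$, all but $o(\Delta^t)$ of the edges meeting $U$ lie in $Q$. A random edge $e\in Q$ then has $\deg e\le(n^*+o(1))\Delta^t$. Hence $1\le n^*/(3-n^*)$, and Step 1 forces $n^*=\frac32$, as claimed.

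**Step 4: the local structure.**

Take a typical $a$ and use the notation in the proof of Lemma 4. By (16) and Step 3,
$$f\ge n^*-j^*-o(1)=1-j^*/2-o(1).$$
So the left side of (11) has integral $o(1)$, and $\int q=2-j^*+o(1)$.

When $\xi=0$ and $j>0$, equality in (11) holds only at $(\pi,q)=(0,0)$ and $(\frac12,1-\frac j2)$. Moreover, $\int\xi_a=o(1)$, the set $U$ has bounded mass, and $q$ has integral $o(1)$ outside $U$ because $q_c\le j_c$. Hence there is a set $C\subseteq U\setminus S_a$ of mass $2+o(1)$ on which
$$\pi_c=\tfrac12+o(1),\qquad q_c=1-\tfrac{j^*}2+o(1),\qquad \frac{\ell_a(c)}\Delta\ge j_a\pi_c-\xi_a(c)=\tfrac{j^*}2-o(1).$$

Thus all but $o(\Delta)$ edges at each $c\in C$ either belong to $F$ or go to $S_a$. It follows that at least $(2(1-j^*)-o(1))\Delta^t$ edges outside $Q$ join $C$ to $S_a$. But at most $(1-r_a)\Delta^t=(1-j^*+o(1))\Delta^t$ edges outside $Q$ meet $S_a$. Therefore $j^*=1$ and $n^*=\frac32$, and $U$ has mass $3+o(1)$.

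The function $P\mathbf 1_{S_a}=\ell_a/\Delta$ has integral at most $1$ and is at least $\frac12-o(1)$ on $C$. So it is within $o(1)$ of $\frac12(\mathbf 1_U-\mathbf 1_{S_a})$ in $L^1$. Put $z_a=\mathbf 1_{S_a}-\frac13\mathbf 1_U$. For typical $a$ we obtain
$$\|Pz_a+\tfrac12z_a\|_1=o(1),\qquad \langle z_a,\mathbf 1_U\rangle=o(1),\qquad \langle z_a,\mathbf 1_{S_a}\rangle=\tfrac23+o(1). \tag{19}$$

**Step 5: the contradiction.**

Define the bounded kernel $J(a,b)=(-2)^{t-1}\langle z_a,z_b\rangle$. Since $\|A^{t-1}(b,\cdot)-\mathbf 1_{S_b}\|_1=\delta_b$, we have
$$\bigl|\langle z_a,z_b\rangle-(P^{t-1}z_a)(b)\bigr|\le\delta_b+\tfrac13|\langle z_a,\mathbf 1_U\rangle|. \tag{20}$$
For independent uniform $a,b\in U$, (19) and (20) give
$$J(a,b)=z_a(b)+o(1)\ge-\tfrac13-o(1). \tag{21}$$

Now instead let $b$ be the end of a random walk of length $t-2$ from a uniform $a\in U$. By (18), $b$ is again asymptotically uniform on $U$. Hence
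$$\mathbb E\langle z_a,z_b\rangle=\mathbb E\,(P^{2t-3}z_a)(a)+o(1)=\mathbb E\langle\mathbf 1_{S_a},P^{t-2}z_a\rangle+o(1)=\tfrac23\bigl(-\tfrac12\bigr)^{t-2}+o(1).$$
For this distribution, therefore,
$$\mathbb EJ(a,b)=-\tfrac43+o(1). \tag{22}$$

To see that (21) and (22) are incompatible, fix a small $\zeta>0$. The operator $\varphi\mapsto(\langle\varphi,z_b\rangle)_{b\in U}$, with values in $L^2(U)$, has bounded Hilbert–Schmidt norm. So it is within $\zeta$, in operator norm, of an operator of rank $O(\zeta^{-2})$. Consequently the functions $J(a,\cdot)$, for $a\in U$, can be divided into at most $M=M(\zeta,t)$ classes of diameter $O(\zeta)$ in $L^2(U)$.

By (21) and the remark after (18), we can discard vertices of total mass $o(1)$ so that $\|z_a-z_{a'}\|_2=O(\zeta)$ whenever $a$ and $a'$ lie in the same class. Discard also the classes of mass less than $\zeta/M$.

On the product of any two remaining classes, $J$ varies by $O(\zeta)$. Its average there is at least $-\frac13-o(1)$ by (21). So $J(a,b)\ge-\frac13-O(\zeta)-o(1)$ for *every* pair of remaining vertices.

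In (22), both $a$ and $b$ remain with probability $1-O(\zeta)-o(1)$. Hence $-\frac43\ge-\frac13-O(\zeta)$, which is false for small $\zeta$. ∎
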